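\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

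\title{The Optimal Exponent for Difference Products\\ of Conjugacy Classes in $\PSL_n(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheinfeld proved a variant of Shalev's quantitative Thompson conjecture: for some $\epsilon>0$ and all large $n$, if a conjugacy class $S$ of $G=\PSL_n(2)$ has size at least $|G|^{1-\epsilon}$, then $SS^{-1}$ contains every element that is not a transvection. We show that $|S|\ge|G|^{3/4+o(1)}$ suffices, that the exponent $3/4$ is optimal, and we determine $SS^{-1}$ exactly in this range. We also extend the theorem to $\GL_n(q)$ for every $q$, with exponent $7/8$ and a necessary exception for elements close to a nonidentity scalar. The main tool is a character bound in terms of the support, with asymptotically optimal exponent and uniform in $q$.
\end{abstract}

\section{Introduction}

Thompson's conjecture, now a theorem \cite{EG,LT2,LWZ}, says that each finite nonabelian simple group $G$ is the square of one of its conjugacy classes. A conjecture of Shalev \cite[Conjecture~10.3]{Sha} predicts much more, namely that $S^2\supseteq G\setminus\{1\}$ for every class with $|S|\ge|G|^{1-\epsilon}$, where $\epsilon>0$ is absolute. Keller, Lifshitz, Marmor and Sheinfeld \cite{KLMS} proved this for alternating groups, where they leave open the best value of $\epsilon$.

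For linear groups the prediction is false, and Sheinfeld \cite{She} proposed replacing $S^2$ by $SS^{-1}$. He proved that for some unspecified $\epsilon>0$ and all large $n$, every class $S$ of $G=\GL_n(2)$ with $|S|\ge|G|^{1-\epsilon}$ has all non-transvections in $SS^{-1}$. He also showed that the same statement fails over $\F_8$. Over general fields he treated the classes of the companion matrices $C(p^r)$, with $p$ irreducible. Two questions remain: how large must $S$ be, and what is true for arbitrary large classes over other fields?

For $g\in\GL_n(q)$, let $d(g)$ be the largest dimension of an eigenspace of $g$ over $\overline\F_q$. The \emph{support} of $g$ is $\supp(g)=n-d(g)$. A \emph{transvection} is an element $x\in\SL_n(q)$ with $\rank(x-I)=1$.

\paragraph{The optimal exponent over $\F_2$.}
Our main theorem answers the first question.

\begin{theorem}\label{thm:binary}
For every $\epsilon>0$ there is $N$ with the following property. Let $n\ge N$, let $G=\GL_n(2)=\PSL_n(2)$, and let $S=a^G$ satisfy $|S|\ge|G|^{3/4+\epsilon}$. Then
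\[
SS^{-1}=\begin{cases}
G\setminus\{\text{transvections}\}&\text{if the minimal polynomial of $a$ is irreducible,}\\
G&\text{otherwise.}
\end{cases}
\]
The exponent $3/4$ is optimal: there are classes of size $|G|^{3/4-O(1/n)}$ for which every element of $SS^{-1}$ fixes a nonzero vector.
\end{theorem}

\paragraph{Covering over every finite field.}
The elements missed in Sheinfeld's example over $\F_8$ are close to nonidentity scalars. Apart from transvections, this is the only kind of obstruction.

\begin{theorem}\label{thm:allq}
For every $\epsilon>0$ there is $N$ with the following property. Let $n\ge N$, let $q$ be any prime power, let $G=\GL_n(q)$, and let $S=a^G$ satisfy $|S|\ge|G|^{7/8+\epsilon}$. Then $SS^{-1}$ contains every non-transvection $x\in\SL_n(q)$ such that
\begin{equation}\label{eq:far}
\rank(x-\lambda I)\ge\min\{n/2,\ 2d(a)+6\log_qn+10\}\qquad\text{for all }\lambda\in\F_q\setminus\{0,1\}.
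\end{equation}
\end{theorem}

For unipotent $a$ the condition $\rank(x-\lambda I)\ge d(a)$ is necessary, so \eqref{eq:far} is sharp up to the factor $2$ and the lower-order terms. For each $q\ge3$ the exponent $7/8$ cannot be lowered below $4/5$, so the threshold $3/4$ is special to $\F_2$. Both facts are proved in Section~\ref{sec:obstructions}. We do not determine the optimal exponent for $q\ge3$.

\paragraph{Products of two arbitrary classes.}
The next result has no asymptotic hypothesis.

\begin{theorem}\label{thm:three}
Let $a,b,x\in G=\GL_n(q)$, with $\det x=\det(ab)$. If
\[
\supp(a)+\supp(b)+\supp(x)\ge2n+6\log_qn+10,
\]
then $x\in a^Gb^G$.
\end{theorem}

The term $2n$ is the one in Scott's inequality \cite{Sco}, and it cannot be improved. The theorem also bears on Shalev's original question. If a $G$-class $S\subseteq\SL_n(q)$ has $|S|\ge|G|^{1-\epsilon}$, then by \eqref{eq:size} below $S^2$ contains all elements of $\SL_n(q)$ of support at least $(2\sqrt\epsilon+o(1))n$.

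\paragraph{A character bound.}
Larsen and Tiep \cite[Theorem~5.5]{LT1} proved that $|\chi(g)|\le\chi(1)^{1-\sigma\supp(g)/n}$ in classical groups, for a small absolute $\sigma>0$. For $\GL_n(q)$ we obtain the asymptotically optimal coefficient.

\begin{theorem}\label{thm:char}
For all $n$ and $q$, all $g\in\GL_n(q)$ and all $\chi\in\Irr(\GL_n(q))$,
\[
|\chi(g)|\le4\,\chi(1)^{1-(\supp(g)-2\log_qn)/n}.
\]
\end{theorem}

The coefficient of $\supp(g)$ cannot be increased, since the unipotent character of degree $(q^n-q)/(q-1)$ has value $(q^{d(g)}-q)/(q-1)$ at unipotent $g$. For semisimple $g$ the exponent $d(g)/n$ is known from Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST} and Taylor and Tiep \cite{TT}. Their bounds carry a factor growing rapidly with $n$, which we cannot afford for fixed $q$.

\paragraph{Proof strategy for the main theorem.}
As in \cite{She}, we call $a$ the \emph{source} and $x$ the \emph{target}. Theorem~\ref{thm:three} alone cannot reach the optimal exponent: near the threshold, both $a$ and $x$ can have eigenspaces of dimension almost $n/2$.

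\begin{enumerate}[leftmargin=2.5em,label=\textbf{\arabic*.}]
\item \emph{Large support.} We remove the largest eigenspace of the source by the linear algebra underlying Katz's middle convolution \cite{DR}. The problem becomes that of prescribing a corner of a matrix and its Schur complement, which we solve by a second character sum.

\item \emph{Small support.} We write $x$ as a commutator of $a$ with an element of small support that $a$ nearly displaces. This is a linear version of a familiar device for transformation groups (see \cite{BIP}). It covers supports up to a constant times $n$. Sheinfeld's cancellation of source blocks bridges the two ranges and gives Theorem~\ref{thm:allq}.

\item \emph{From $7/8$ to $3/4$.} Over $\F_2$, target blocks of size at most two can also be cancelled. In the only remaining case, the source satisfies a quadratic equation on about two thirds of the space. We treat that part explicitly and the rest by induction. The two parts are joined by a block Gauss decomposition, in the manner of Sourour \cite{Sou} and Ellers and Gordeev \cite{EG}.
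\end{enumerate}

\section{Background and notation}

We write $A\sim B$ for similarity, $C(f)$ for a companion matrix, and $J_k$ for the unipotent Jordan block of size $k$. For $S=a^{\GL_n(q)}$ put $\D(a)=SS^{-1}=S^{-1}S$. This set is invariant under conjugation and contains $I$. If $x\in\D(a)$ and $x'\in\D(a')$, then $x\oplus x'\in\D(a\oplus a')$.

\subsection{Invariant factors and class sizes}

Let $e_1\ge e_2\ge\cdots$ be the degrees of the nonconstant invariant factors of $a\in\GL_n(q)$. The parts $c_1(a)\ge c_2(a)\ge\cdots$ of the conjugate partition are the \emph{columns} of $a$. Thus $c_1(a)=d(a)$, and $a$ has $c_e-c_{e+1}$ invariant factors of degree $e$, all equal. The centralizer algebra of $a$ has dimension
\[
\kappa(a)=\sum_ic_i(a)^2.
\]
The proportion of units in this algebra is a product of at most $n$ factors $1-q^{-j}$, so it is at least $2^{-n}$. Hence
\begin{equation}\label{eq:size}
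|a^{\GL_n(q)}|\ge|\GL_n(q)|^{1-\eta}\quad\Longrightarrow\quad d(a)^2\le\kappa(a)\le\eta n^2+n.
\end{equation}

Let $a^\flat$ be the restriction of $a$ to $\im(a-I)$. It is obtained by shortening each unipotent Jordan block by one. So the class of $a$ is determined by $n$ and the class of $a^\flat$.

\subsection{Corners and Schur complements}

An invertible operator $g=(g_{ij})$ on $V_1\oplus V_2$ with $g_{11}$ invertible factors uniquely as
\begin{equation}\label{eq:gauss}
g=\mat I0Yz\mat yX0I.
\end{equation}
We call $y=g_{11}$ the \emph{corner} and $z$ the \emph{Schur complement} of $g$. Here $X=g_{12}$ and $Y=g_{21}y^{-1}$.

\subsection{Partitions and Green's parametrization}

For a nonnegative vector $v$ with coordinate sum $|v|$ and Euclidean norm $\|v\|$, put
\[
\theta(v)=\tfrac12\bigl(|v|-\|v\|^2/|v|\bigr),\qquad\theta(0)=0.
\]
The Cauchy--Schwarz inequality in each coordinate gives
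\begin{equation}\label{eq:super}
\theta(v_1+\dots+v_r)\ge\theta(v_1)+\dots+\theta(v_r).
\end{equation}
Closely related inequalities are used for dimension estimates in \cite{BLST} and in Harcos's appendix to \cite{HLR}. On partitions of $n$, the function $\theta$ reverses the dominance order, and $\theta(\lambda)\ge(n-\lambda_1)/2$. We use the notation of \cite{Mac} for symmetric functions. If $s_\nu$ occurs in $\prod_is_{\lambda^i}$, then $\bigcup_i\lambda^i\le\nu\le\sum_i\lambda^i$ in the dominance order.

A character $\chi\in\Irr(\GL_n(q))$ is labelled by partitions $\lambda_\varphi$ with $\sum_\varphi\deg(\varphi)|\lambda_\varphi|=n$. Here an index $\varphi$ of degree $e$ is a Frobenius orbit of size $e$ of characters $\xi$ of $\F_{q^e}^\times$. We normalize so that the trivial character has partition $(n)$. Let $\Lambda\vdash n$ be the union, over all $\varphi$, of $\deg(\varphi)$ copies of $\lambda_\varphi$, and put $\theta(\chi)=\theta(\Lambda)$. This vanishes exactly for the $q-1$ characters of the determinant, which we call \emph{linear}.

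The hook formula \cite[IV.6]{Mac} writes $\chi(1)$ as $q^{n\theta(\chi)}\prod_{i\le n}(1-q^{-i})$ divided by factors of the form $1-q^{-j}$. Therefore
\begin{equation}\label{eq:degree}
\chi(1)\ge\tfrac14q^{n\theta(\chi)}.
\end{equation}
We have $|\Irr(\GL_j(q))|\le q^j$ by \cite[Proposition~3.5]{FG}. So at most $(q-1)q^{2j}$ characters have $n-\Lambda_1=j$: this is immediate for $j\ge n/2$, and for $j<n/2$ one deletes the longest row, whose index has degree one. Consequently, for $t>4$,
\begin{equation}\label{eq:zeta}
\sum_{\chi\text{ nonlinear}}q^{-t\theta(\chi)}\le(q-1)\sum_{j\ge1}q^{(2-t/2)j}.
\end{equation}
Harish-Chandra induction follows the Littlewood--Richardson rule separately for each $\varphi$ \cite{Zel}. Thus, by \eqref{eq:super}, every constituent $\chi$ of the Harish-Chandra induction of $\psi_1\boxtimes\psi_2$ satisfies
\begin{equation}\label{eq:HC}
\theta(\chi)\ge\theta(\psi_1)+\theta(\psi_2).
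\end{equation}

Finally we state Green's formula \cite{Gre}, \cite[IV.4--IV.6]{Mac}; our partitions $\lambda_\varphi$ are the transposes of Macdonald's. For each monic irreducible $f\ne T$, take a set $X_f$ of $n$ variables. For $\varphi\ni\xi$ of degree $e$, define a formal alphabet $Y_\varphi$ by its power sums
\begin{equation}\label{eq:powersum}
p_k(Y_\varphi)=\sum_{\alpha\in\F_{q^{ke}}^\times}\xi\bigl(N_{\F_{q^{ke}}/\F_{q^e}}\alpha\bigr)\,p_{ke/\deg f_\alpha}(X_{f_\alpha}),
\end{equation}
where $f_\alpha$ is the minimal polynomial of $\alpha$. Write $\prod_\varphi s_{\lambda_\varphi}(Y_\varphi)=\sum_{\boldsymbol\rho}b_{\boldsymbol\rho}\prod_fs_{\rho_f}(X_f)$. If $g$ has Jordan type $\mu_f$ at the roots of $f$, then
\begin{equation}\label{eq:green}
\chi(g)=\pm\sum_{\boldsymbol\rho:\ |\rho_f|=|\mu_f|}b_{\boldsymbol\rho}\prod_f\widetilde K_{\rho_f\mu_f}(q^{\deg f}).
\end{equation}
The modified Kostka polynomial $\widetilde K_{\rho\mu}(q)$ is the value of the unipotent character labelled by $\rho$ at a unipotent element of type $\mu$. Its coefficients are nonnegative, and their sum is the Kostka number $K_{\rho\mu}$ \cite[III.6]{Mac}.

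\section{Character estimates}

\subsection{A bound in terms of the support}

We bound the two ingredients of \eqref{eq:green} separately.

\begin{lemma}\label{lem:kostka}
We have $\widetilde K_{\rho\mu}(q)\le K_{\rho\mu}\,q^{\mu_1'\theta(\rho)}$.
\end{lemma}

\begin{proof}
It suffices to bound the degree of $\widetilde K_{\rho\mu}$. The permutation character on flags of type $\rho$ is a sum of unipotent characters, including the one labelled by $\rho$. So $\widetilde K_{\rho\mu}(q)$ is at most the number of such flags fixed by a unipotent element of type $\mu$. By Hall's theorem \cite[II.4]{Mac}, the number of fixed flags with successive quotients of types $\nu^i\vdash\rho_i$ is zero unless $s_\mu$ occurs in $\prod_is_{\nu^i}$. In that case it is a polynomial in $q$ of degree
\[
\tfrac12\Bigl(\|\mu'\|^2-\sum_i\|(\nu^i)'\|^2\Bigr),
\]
and the monomial with exponent $\mu'$ occurs in $\prod_is_{(\nu^i)'}$. Hence there is a nonnegative matrix with column sums $\mu'_k$ whose $i$-th row is an exponent vector in $s_{(\nu^i)'}$. That row has sum $\rho_i$ and norm at most $\|(\nu^i)'\|$. If $v_k$ is the $k$-th column, the degree is therefore at most $\sum_k\mu_k'\theta(v_k)$. By \eqref{eq:super} this is at most $\mu_1'\theta(\rho)$.
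\end{proof}

\begin{lemma}\label{lem:major}
We have $|b_{\boldsymbol\rho}|\le m_{\boldsymbol\rho}:=\bigl\langle\prod_\varphi s_{\lambda_\varphi}^{\deg\varphi},\ \prod_fs_{\rho_f}^{\deg f}\bigr\rangle$.
\end{lemma}

\begin{proof}
Let $E=\bigoplus_\alpha E_\alpha$, where $E_\alpha=\mathbb C^n$ and $\alpha\in\overline\F_q^\times$ runs over the elements of degree at most $n$. Let $\sigma$ map each $E_\alpha$ identically to $E_{\alpha^q}$, and put $H=\prod_\alpha\GL(E_\alpha)$. Let $t\in H$ have eigenvalues $X_f$ at one root of each $f$, and be the identity at the other roots. For $\varphi\ni\xi$ of degree $e$, choose a unitary central element $D_\varphi\in H$ whose product of scalars along each orbit $O$ of $\alpha\mapsto\alpha^{q^e}$ is $\xi(\prod_{\alpha\in O}\alpha)$.

For $ke\le n$, the sum \eqref{eq:powersum} is the trace of $(D_\varphi(\sigma t)^e)^k$. So $s_{\lambda_\varphi}(Y_\varphi)$ is the trace of $D_\varphi(\sigma t)^e$ on the Schur module $\mathbb S_{\lambda_\varphi}E$. Equivalently, it is the trace on $(\mathbb S_{\lambda_\varphi}E)^{\otimes e}$ of $D_\varphi\sigma t\otimes\sigma t\otimes\dots\otimes\sigma t$ followed by a cyclic shift. Thus $\prod_\varphi s_{\lambda_\varphi}(Y_\varphi)$ is the trace of $\Sigma t$ on $\bigotimes_\varphi(\mathbb S_{\lambda_\varphi}E)^{\otimes\deg\varphi}$, for a unitary operator $\Sigma$ that normalizes $H$ in the same way as $\sigma$.

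Only the $H$-isotypic components preserved by $\Sigma$ contribute to this trace. They have the form $M_{\boldsymbol\rho}\otimes\bigotimes_\alpha\mathbb S_{\rho_{f_\alpha}}E_\alpha$, with $\dim M_{\boldsymbol\rho}=m_{\boldsymbol\rho}$. By Schur's lemma, $\Sigma$ acts on such a component as a unitary operator on $M_{\boldsymbol\rho}$, tensored with the permutation of the other factors. The trace of that unitary operator is $b_{\boldsymbol\rho}$.
\end{proof}

\begin{proposition}\label{prop:char}
For all $g\in\GL_n(q)$ and $\chi\in\Irr(\GL_n(q))$,
\[
|\chi(g)|\le q^{(d(g)+2\log_qn)\theta(\chi)}.
\]
\end{proposition}

\begin{proof}
If $m_{\boldsymbol\rho}\ne0$, then $\Lambda\le\sum_f\deg(f)\rho_f$, and so $\sum_f\deg(f)\theta(\rho_f)\le\theta(\chi)$. Each $\mu_f$ has at most $d(g)$ parts. Hence \eqref{eq:green} and the two lemmas give
\[
|\chi(g)|\le q^{d(g)\theta(\chi)}\sum_{\boldsymbol\rho}m_{\boldsymbol\rho}\prod_fK_{\rho_f\mu_f}.
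\]
The number $K_{\rho\mu}$ is at most the coefficient of $s_\rho$ in $p_1^{|\mu|}$, and $h_\Lambda-\prod_\varphi s_{\lambda_\varphi}^{\deg\varphi}$ is Schur positive. So the last sum is at most $\langle h_\Lambda,p_1^n\rangle=n!/\prod_i\Lambda_i!\le n^{n-\Lambda_1}\le n^{2\theta(\chi)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:char}]
Theorem~\ref{thm:char} is trivial if $\supp(g)\le2\log_qn$. Otherwise it follows from Proposition~\ref{prop:char} and \eqref{eq:degree}.

For Theorem~\ref{thm:three}, Frobenius' formula reduces us to showing that
$\sum_\chi\chi(a)\chi(b)\overline{\chi(x)}/\chi(1)$ is nonzero. The linear characters give $q-1$. Any other term has absolute value at most $4q^{-10\theta(\chi)}$, and by \eqref{eq:zeta} these bounds sum to at most $\frac47(q-1)$.
\end{proof}

\subsection{Prescribing a corner and its Schur complement}

\begin{proposition}\label{prop:gauss}
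Let $\delta>0$, and let $N=n_1+n_2$ be sufficiently large in terms of $\delta$. Let $w\in\GL_N(q)$, $y\in\GL_{n_1}(q)$ and $z\in\GL_{n_2}(q)$ satisfy $\det w=\det y\det z$ and
\[
d(w)+d(y)\le n_2-\delta N,\qquad d(w)+d(z)\le n_1-\delta N.
\]
Put $V_i=\F_q^{n_i}$. Then some $g\sim w$ has corner similar to $y$ and Schur complement similar to $z$. Moreover, $g$ can be chosen so that neither $g$ nor $g^{\mathsf T}$ fixes a nonzero vector of $V_1$ or of $V_2$.
\end{proposition}

\begin{proof}
Let $f_w,f_y,f_z$ be the indicator functions of the three classes, scaled to have mean one on their groups. Let $g\in G=\GL_N(q)$ be uniform among the matrices with invertible corner, and denote its corner and Schur complement by $y(g)$ and $z(g)$. Put
\[
F(w,y,z)=\E\bigl[f_w(g)f_y(y(g))f_z(z(g))\bigr].
\]

\emph{The count.} We claim that $F=q-1+o(1)$ as $N\to\infty$, uniformly in $q$. Let $L$ be the block diagonal subgroup, let $U^\pm$ be the two block unitriangular subgroups, and let $e^\pm$ be their averaging idempotents. With $\ell=y\oplus z$,
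\[
F=\sum_\chi\overline{\chi(w)}\,\chi(e^-\ell e^+),\qquad\chi(e^-\ell e^+)=\sum_{\psi\in\Irr(L)}t_{\chi\psi}\,\psi(\ell).
\]
Here $t_{\chi\psi}\ge0$ is the trace of the positive semidefinite operator $e^+e^-e^+$ on the multiplicity space of $\psi$ in $\chi$. It vanishes unless $\chi$ occurs in the Harish-Chandra induction of $\psi$. The regular character of $G$, evaluated at $e^-\ell e^+$, equals $|G|/|U^+|^2$ for $\ell=1$ and vanishes for all other $\ell\in L$. Therefore
\[
\sum_\chi\chi(1)t_{\chi\psi}=\frac{|G|}{|U^+|^2|L|}\,\psi(1)\le4\psi(1),
\]
and positivity gives $t_{\chi\psi}\le4\psi(1)/\chi(1)$.

Write $\psi=\psi_1\boxtimes\psi_2$ and $l=\log_qN$. By Proposition~\ref{prop:char} and \eqref{eq:degree}, the term of $F$ indexed by $(\chi,\psi)$ has absolute value at most $16q^A$, where
\[
A=(d(w)-N+2l)\theta(\chi)+(n_1+d(y)+4l)\theta(\psi_1)+(n_2+d(z)+4l)\theta(\psi_2).
\]
Both $n_1+d(y)$ and $n_2+d(z)$ are at most $N-d(w)-\delta N$. For a nonzero term, \eqref{eq:HC} thus gives
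\[
A\le-(\delta N-6l)\theta(\chi)\le-\tfrac14\delta N\bigl(\theta(\chi)+\theta(\psi_1)+\theta(\psi_2)\bigr).
\]
By \eqref{eq:zeta} the nonlinear $\chi$ contribute $o(1)$. The linear ones contribute $q-1$.

\emph{Fixed vectors.} Put $D(g)=|V_1\cap\ker(g-I)|$, and define $F^*$ as $F$ with the extra weight $D(g)$. Each nonzero vector of $V_1$ is fixed with probability $q^{-n_2}/(q^{n_1}-1)$. By $L$-invariance,
\[
F^*-F=q^{-n_2}\,\E\bigl[f_w(g)f_y(y(g))f_z(z(g))\bigm|ge_1=e_1\bigr].
\]
Under this conditioning $g=\smat1\phi0{\bar g}$. Here $\bar g$ is uniform among the matrices with invertible corner of size $n_1-1$, the row $\phi$ is uniform, and $z(g)=z(\bar g)$.

Fix $\bar g$. The class of $g$ depends only on the restriction of $\phi$ to $\ker(\bar g-I)$, and the class of $y(g)$ only on its restriction to $\ker(y(\bar g)-I)$. These two subspaces meet in $D(\bar g)$ vectors. Hence
\[
\E_\phi[f_w(g)f_y(y(g))]\le D(\bar g)\,\E_\phi[f_w(g)]\,\E_\phi[f_y(y(g))].
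\]
As a function of $\bar g\in\GL_{N-1}(q)$, the average $\E_\phi[f_w(g)]$ is a nonnegative class function. Its mean is $|\ker(w-I)|-1\le q^{d(w)}$, and it is supported on quotients $\bar w$ of $w$ by fixed lines. The same holds for $y$. Consequently
\[
F^*(w,y,z)\le F(w,y,z)+q^{-\delta N}\max_{\bar w,\bar y}F^*(\bar w,\bar y,z),
\]
an empty maximum being zero. Passing to a quotient does not increase $d$. So we may iterate $\lceil2/\delta\rceil$ times, and all the triples that arise satisfy the hypotheses with $\delta/2$. Using $F\le q$ throughout, and $F^*\le q^NF$ at the last step, we get $F^*-F=o(1)$.

Thus the matrices fixing a nonzero vector of $V_1$ contribute $o(1)$ to $F$. Inversion, with the two blocks interchanged, gives the same for $V_2$. Transposition gives the other two cases. As $F\ge1-o(1)$, the required $g$ exists.
\end{proof}

\section{Difference products over arbitrary fields}

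We treat targets of large and of small support in turn, and then prove Theorem~\ref{thm:allq}.

\subsection{Targets of large support}

Theorem~\ref{thm:three} requires roughly $2c_1(a)+d(x)<n$. We now replace one copy of $c_1(a)$ by $c_2(a)$.

\begin{proposition}\label{prop:large}
Let $\delta>0$, and let $n$ be sufficiently large in terms of $\delta$. If $a\in\GL_n(q)$ and $x\in\SL_n(q)$ satisfy $c_1(a)\le n/2$ and
\[
c_1(a)+c_2(a)+d(x)\le(1-\delta)n,
\]
then $x\in\D(a)$.
\end{proposition}

\begin{proof}
If $c_1-c_2\le\delta n/2$, apply Theorem~\ref{thm:three}. Otherwise $a$ has a linear invariant factor, and after scaling $a$ we may assume that it is $T-1$. Then $y=a^\flat$ has size $m=n-c_1$, and $d(y)=c_2$.

Put $r=2m-n\ge0$. Form $w\in\SL_{2m}(q)$ by lengthening $r$ unipotent Jordan blocks of $x$ by one, creating new blocks of size one if there are fewer than $r$. Then $d(w)=\max\{d(x),r\}$, so $d(w)+d(y)\le m-\delta n/2$. Apply Proposition~\ref{prop:gauss} to $(w,y,y^{-1})$, and write the factorization \eqref{eq:gauss} of the resulting matrix as $g=h_2h_1$.

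We have $\im(h_i-I)\subseteq V_i$. Equality holds, since a covector on $V_i$ annihilating $\im(h_i-I)$ is fixed by both factors, and hence by $g$. If $gv=v$, then $h_1v-v=h_2^{-1}v-v$ lies in $V_1\cap V_2=0$. So both factors fix $\ker(g-I)$ pointwise.

Choose $Z\subseteq\ker(g-I)$ such that $g$ acts as $x$ on $(V_1\oplus V_2)/Z$. Each $V_i$ embeds in this quotient. The induced operators therefore satisfy $\bar h_1^\flat\sim a^\flat$ and $\bar h_2^\flat\sim(a^{-1})^\flat$. Thus $\bar h_1\sim a$, $\bar h_2\sim a^{-1}$, and $x\sim\bar h_2\bar h_1\in\D(a)$.
\end{proof}

\subsection{Targets of small support}

\begin{proposition}\label{prop:small}
Put $k=4$ if $q=2$, and $k=9$ otherwise. Let $a\in\GL_n(q)$ and $x\in\SL_n(q)$. If
\[
2\le\rank(x-I)\le\frac{n-\sqrt{(k-1)\kappa(a)}}{4k},
\]
then $x\in\D(a)$.
\end{proposition}

We shall find a model for $x^\flat$ that does not depend on $a$, and then embed it. Consider matrices \eqref{eq:gauss} on $W\oplus W$ with $z=y^{-1}$. They can be written as
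\begin{equation}\label{eq:model}
g=I+\Theta M,\qquad\Theta=\mat I0Y{-y^{-1}},\qquad M=\mat{M_0}{M_1}{M_{-1}}{M_0},
\end{equation}
where $M_0=y-I$, $M_1=X$ and $M_{-1}=-yY$.

\begin{definition}
A subspace $Z\subseteq W\oplus W$ is \emph{$\ell$-short} if $W$ has a basis made of chains $w_0,w_1,\dots$, each with at most $\ell$ members, such that $Z$ is spanned by the vectors $(w_{i+1},-w_i)$.

A matrix $x_0\in\GL_s(q)$ is \emph{$(\ell,\ell')$-admissible} if there are a matrix \eqref{eq:model} with $\dim W\le2s$, an $\ell$-short subspace $Z\subseteq\ker M$, and an $\ell'$-short subspace $\Psi\subseteq W^*\oplus W^*$ with $\Psi M=0$, such that $H:=\Theta(\Psi^\perp)$ contains $Z$ and the action of $g$ on $H/Z$ is similar to $x_0$.
\end{definition}

Here $H\supseteq\im(g-I)$, so $H$ is invariant. Direct sums of $(\ell,\ell')$-admissible matrices are $(\ell,\ell')$-admissible.

\begin{lemma}\label{lem:embed}
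Let $a,x\in\GL_n(q)$, and suppose that $x^\flat$ is $(\ell,\ell')$-admissible of size $s$. If the degrees $e_i$ of the invariant factors of $a$ satisfy $\sum_i\lfloor e_i/(\ell+\ell'+1)\rfloor\ge4s$, then $x\in\D(a)$.
\end{lemma}

\begin{proof}
Let $(w_{j,i})_i$ be the chains for $Z$, and $(\psi_{k,i})_i$ those for $\Psi$. There are at most $4s$ chains in all. So we can choose vectors $v_j,v_k'\in V=\F_q^n$ whose images under the $a^i$, for $-\ell'\le i\le\ell$, are jointly independent. Define $\iota:W\to V$ by $\iota w_{j,i}=a^iv_j$. The map $J=(\iota,a\iota):W\oplus W\to V$ then has kernel $Z$.

The conditions $MZ=0$ and $\Psi M=0$ say that, for $r\in\{0,1\}$,
\[
M_rw_{j,i}=M_{r-1}w_{j,i+1},\qquad\psi_{k,i}M_{r-1}=\psi_{k,i+1}M_r.
\]
For fixed $j$ and $k$, the scalar $\psi_{k,i'}M_rw_{j,i}$, with $|r|\le1$, therefore depends only on $r+i-i'$, which lies in $[-\ell',\ell]$. Choose $\phi_k\in V^*$ taking this value at $a^{r+i-i'}v_j$. Require also that $\phi_k(a^iv'_{k'})=\delta_{kk'}\delta_{i0}$ for $-\ell'\le i\le0$. This makes the covectors $\phi_ka^{-i}$, for $0\le i\le\ell'$, independent.

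Define $\phi:V\to W$ by $\psi_{k,i}\phi=\phi_ka^{-i}$. Then $\phi a^r\iota=M_r$ for $|r|\le1$, and the map $\Phi=(\phi,\phi a^{-1}):V\to W\oplus W$ has image $\Psi^\perp$. The operator $h=I+\iota\phi$ has inverse $I-\iota y^{-1}\phi$, and multiplying out gives
\begin{equation}\label{eq:comm}
x':=ah^{-1}a^{-1}h=I+J\Theta\Phi,\qquad\Phi J=M.
\end{equation}
Thus $\im(x'-I)=J(H)$ and $x'J=Jg$. Hence $(x')^\flat\sim x^\flat$, and $x\sim x'\in\D(a)$.
\end{proof}

\begin{lemma}\label{lem:admissible}
Every $x_0\in\SL_s(q)$ with $s\ge2$ is $(4,4)$-admissible. If $q=2$, it is $(2,1)$-admissible.
\end{lemma}

\begin{proof}
In the first two cases we take $\Psi=0$ and prove $(2,1)$-admissibility over every field.

\emph{Cyclic matrices.} Put $m=\lceil s/2\rceil$. Let $y=C(p)$ be invertible, with $p$ irreducible of degree $m$, and let $z=C(p^*)$ be the companion matrix similar to $y^{-1}$. Both have ones on the subdiagonal. Take $Y=e_1e_m^{\mathsf T}$ in \eqref{eq:gauss}. A row operation turns $T-g$ into $\smat{T-y}{-X}{-TY}{T-z}$. For $T\ne0$ this is a Hessenberg matrix with nonzero subdiagonal, so $g$ is cyclic. Its characteristic polynomial is
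\[
pp^*-T\,e_m^{\mathsf T}\operatorname{adj}(T-y)\,X\operatorname{adj}(T-z)\,e_1.
\]
The entries of $e_m^{\mathsf T}\operatorname{adj}(T-y)$ form a basis of the polynomials of degree less than $m$, as do those of $\operatorname{adj}(T-z)e_1$. Varying $X$ therefore gives every monic polynomial of degree $2m$ with constant term $1$. Choose $(T-1)^{2m-s}\det(T-x_0)$, and change basis so that $z=y^{-1}$.

For even $s$, take $Z=0$. For odd $s$, let $Z$ be the fixed line of $g$, spanned by $(\alpha,\beta)$. Now $m\ge2$, so $y$ has no eigenvector, and $M(\alpha,\beta)=0$ forces $\alpha,\beta\ne0$. After conjugating by $I\oplus y$ if necessary, $\alpha$ and $\beta$ are independent. Then $Z$ is $2$-short.

\emph{Unipotent matrices.} By taking direct sums, it remains to treat $I_2$, $I_3$, and $J_1\oplus J_k$ for $k\ge2$. For $I_2$, take $g=I_2$. For $I_3$, take $g=I_4$ and $Z=\langle(e_1,e_2)\rangle$. If $k=2m-1$, then $J_1\oplus J_k$ is an extension of $J_m$ by $J_m$, so it has the form \eqref{eq:model} with $Y=0$. If $k$ is even, add $I_2$ to the model for $J_k$. Let $(\alpha,\beta)$ be a nonzero fixed vector of that model, and let $e$ be the new basis vector of $W$. Take $Z=\langle(\alpha+e,\beta)\rangle$ if $\beta\ne0$, and $Z=\langle(\alpha,e)\rangle$ otherwise.

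In general write $x_0=u\oplus x_1$, where $u$ is unipotent and $x_1-I$ is invertible. If $q=2$, each primary block of $x_1$ is cyclic of determinant one and size at least two. If $u=I_1$, we merge it with one of these blocks, which stays cyclic. This settles $q=2$. For $q\ge3$ it remains to treat $x_1$ and $x_1\oplus I_1$, where now $x_1\in\SL_s(q)$ and $s\ge2$.

\emph{No eigenvalue one, $q\ge3$.} Put $W=\F_q^{s+1}$. There is $\gamma\in\GL(W)$ with irreducible characteristic polynomial such that $x_1\oplus I_1\in\D(\gamma)$. This is a case of \cite[Theorem~4.2]{BN}, and can be seen directly as follows. Up to similarity, $x_1=R_1R_2^{-1}$ with $R_1$ upper and $R_2$ lower triangular. The vector $e_1$ is cyclic for $\smat00{R_i}0$, so we can fill in the first rows to get matrices $A_1,A_2$ with the same irreducible characteristic polynomial. Then $A_1A_2^{-1}=\smat1*0{x_1}\sim x_1\oplus I_1$.

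Write $x_1\oplus I_1=\gamma y^{-1}\gamma^{-1}y$, replacing $\gamma$ by a conjugate. We may replace $y$ by $cy$ for any $c\in\F_q[\gamma]^\times$. Each line is fixed pointwise by $cy$ for exactly one $c$, and there are fewer lines than choices of $c$. So we may assume that $y-I$ is invertible.

Take $M_r=(y-I)\gamma^r$ in \eqref{eq:model}. The identities \eqref{eq:comm}, with $a=\gamma$, $\iota=I$ and $\phi=y-I$, show that $g^\flat\sim x_1\oplus I_1$. Hence $K=\ker M=\{(\gamma w,-w):w\in W\}$ meets $\im(g-I)$ in a line $L$. The left kernel $K'$ of $M$ is likewise the graph of an irreducible operator on $W^*$.

Choose $Z$ uniformly among the subspaces of codimension $\lfloor s/2\rfloor$ in $K$ that contain $L$. Put $H=\im(g-I)+Z$ and $\Psi=(\Theta^{-1}H)^\perp$. Then $g$ acts as $x_1$ on $H/Z\cong\im(g-I)/L$. Also, $\Psi$ is uniform among the subspaces of codimension $\lceil s/2\rceil$ in $K'$ that contain a certain fixed line.

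Identify $K$ with $W$. By Kronecker's normal form for matrix pencils, $Z$ is $4$-short unless it contains $w,\gamma w,\gamma^2w,\gamma^3w$ for some $w\ne0$. These vectors span a space of dimension $\min\{4,s+1\}$. The same criterion applies to $\Psi$. For $s\le3$, both subspaces are too small to fail it. For $s\ge4$, three of the four vectors are independent modulo the prescribed line, so the probability that one of the subspaces fails is at most
\[
\frac{q^{s+1}}{q-1}\bigl(q^{-3\lfloor s/2\rfloor}+q^{-3\lceil s/2\rceil}\bigr)<1.
\]
Thus $x_1$ is $(4,4)$-admissible. Keeping $\Psi$ and replacing $Z$ by a hyperplane of $Z$ gives $x_1\oplus I_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Combine the two lemmas with the estimate
\[
k\sum_i\lfloor e_i/k\rfloor\ge\sum_i\max\{e_i-k+1,0\}=n-\sum_{j<k}c_j(a)\ge n-\sqrt{(k-1)\kappa(a)}.\qedhere
\]
\end{proof}

\subsection{Cancellation}

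The following lemma adapts the cancellation argument of \cite[Section~5]{She}.

\begin{lemma}\label{lem:cancel}
Let $\eta>0$, and let $n$ be sufficiently large in terms of $\eta$. Let $a\in\GL_n(q)$ and $x\in\SL_n(q)$. Assume that $\rank(x-I)\ge\eta n$, and that each eigenspace of $x$ for an eigenvalue other than $1$ has dimension at most $n/2$. Then either $x\in\D(a)$, or $a\sim a'\oplus a''$ and $x\sim x'\oplus I$, where $a'$ and $x'$ have the same size $n'\ge\eta n$ and
\[
d(x')\le\frac{n'}2+\frac3\eta,\qquad\frac{\kappa(a')-n'}{(n')^2}\le\frac{\kappa(a)-n}{n^2}.
\]
\end{lemma}

\begin{proof}
Put $s=\rank(x-I)$. If $n\le2s+3/\eta$, take $a'=a$. Otherwise $\supp(x)=s$, and $x$ has at least $n-2s$ blocks $J_1$. If $d=d(a)\le s/3$, Theorem~\ref{thm:three} gives $x\in\D(a)$.

If $d>s/3$, the smallest invariant factor of $a$ has degree $e\le n/d\le3/\eta$. Delete its companion block from $a$, and delete $I_e$ from $x$. The quantity $\kappa(a)-n$ is at most $(d-1)n$, and it drops by $2(d-1)e$. So it is multiplied by at most $1-2e/n\le(1-e/n)^2$. Now repeat. The value of $s$ does not change, and the dimension stays above $2s$.
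\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allq}]
By \eqref{eq:size}, $\kappa(a)\le(\frac18-\epsilon)n^2+n$. For large $n$, Proposition~\ref{prop:small} covers the targets with $2\le\rank(x-I)\le\epsilon n/12$. If an eigenvalue $\lambda\ne1$ of $x$ has an eigenspace of dimension greater than $n/2$, then $\lambda\in\F_q$, and \eqref{eq:far} allows us to apply Theorem~\ref{thm:three}.

For all other $x\ne I$, apply Lemma~\ref{lem:cancel} with $\eta=\epsilon/12$. In its second alternative, $c_1(a')+c_2(a')\le\sqrt{2\kappa(a')}\le(\frac12-\epsilon)n'$. So $x'\in\D(a')$ by Proposition~\ref{prop:large}, and hence $x\in\D(a)$.
\end{proof}

\section{Binary classes down to the optimal exponent}

In this section $q=2$. Put $\pi=T^2+T+1$, let $\omega\in\F_4$ be a root of $\pi$, and let $\Omega_m=C(\pi)^{\oplus m}$ denote multiplication by $\omega$ on $\F_4^m$. We prove the covering part of Theorem~\ref{thm:binary} in the following form.

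\begin{theorem}\label{thm:binarycover}
Let $\epsilon>0$, and let $n$ be sufficiently large in terms of $\epsilon$. If $a,x\in\GL_n(2)$ satisfy $\kappa(a)\le(\frac14-\epsilon)n^2+n$ and $\rank(x-I)\ne1$, then $x\in\D(a)$.
\end{theorem}

We begin with two families of explicit factorizations.

\begin{lemma}\label{lem:peel}
Let $h\in\F_2[T]$ have degree $e\ge2$, with $h(0)=1$. Let $a'=C(h)^{\oplus4(e-1)}$, or let $h(1)=0$ and $a'=(C(h)\oplus I_{e-2})^{\oplus2}$. Then $\D(a')$ contains a direct sum of copies of $J_2$, and a direct sum of copies of $C(\pi)$.
\end{lemma}

\begin{proof}
In both cases $a'\sim b\oplus b$, where $b=\smat\mu I0\nu$ for commuting invertible matrices $\mu,\nu$. In the second case take $\mu=I$ and $\nu=C(h/(T-1))$, so that $b^\flat\sim\nu$. In the first case, adjoin to $\F_2$ a universal root $\mu$ of $h$, and then a universal root $\nu$ of $h/(T-\mu)$. The resulting algebra is free of rank $e-1$ over $\F_2[T]/(h)$ through $\mu$, and by symmetry also through $\nu$. Let $\mu,\nu$ act on it by multiplication. Then $h(b)=0$, and $b$ defines an extension of two free $\F_2[T]/(h)$-modules, which is free.

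Now extend scalars to $\F_4$ and put
\[
A_\lambda=\mat\mu{\lambda\mu}0\nu\quad(\lambda\in\F_4^\times),\qquad A'=\mat\mu0\nu\nu.
\]
Like $b$, these are similar to the block companion matrix of $(T-\mu)(T-\nu)$. So, viewed over $\F_2$, they are similar to $a'$. The products $A_\omega^{-1}A_1=\smat I{\omega^2I}0I$ and $(A')^{-1}A_1=\smat III0$ are as required.
\end{proof}

\begin{lemma}\label{lem:ww}
If $h\in\{T^2+1,\pi\}$ and $w\in\GL_k(2)$, then $w\oplus w^{-1}\in\D(C(h)^{\oplus k})$.
\end{lemma}

\begin{proof}
For $h=T^2+1$, use the involutions $\smat0w{w^{-1}}0$ and $\smat0II0$. For $h=\pi$, we may assume that either $w+I$ is invertible or $w=J_k$.

In the first case put $v=(w+I)^{-1}$ and $b=\smat vI{v^2w+I}{vw}$. Over the ring $\F_2[w]$, both $b$ and $(w\oplus w^{-1})b$ have trace and determinant $1$. So both are annihilated by $\pi$.

In the second case take upper bidiagonal $b,b'\in\GL_k(4)$, both with diagonal $\omega,\omega^2,\omega,\dots$, and with superdiagonals $1,0,1,\dots$ and $0,1,0,\dots$ respectively. Both are annihilated by $\pi$. The matrix $b'b^{-1}$ is regular unipotent, so over $\F_2$ it is similar to $J_k\oplus J_k$.
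\end{proof}

Suppose that $x$ acts on $V_1\oplus V_2$, with corner $\Omega_m\oplus y_0$ on $V_1=V_\omega\oplus V_0$. We call this corner \emph{linked} if the $V_\omega$-component of $x_{12}:V_2\to V_1$ is injective and $x_{21}(V_\omega)=V_2$. Linked corners can be combined by direct sums. They let us join two factorizations even when the two parts of the source share eigenvalues.

\begin{lemma}\label{lem:glue}
Let $h\in\{T^2+1,\pi\}$ and $a\in\GL_n(2)$. Let $a_1$ be the restriction of $a$ to $\ker h(a)$, and let $a_2$ be the operator induced on the quotient. Assume that $a_1\sim C(h)^{\oplus m}\oplus a_0$ with $m\ge\dim\ker h(a_2)+4$. If $x$ has a linked corner $y=\Omega_m\oplus y_0$ with $y_0\in\D(a_0)$, and its Schur complement $z$ lies in $\D(a_2)$, then $x\in\D(a)$.
\end{lemma}

\begin{proof}
If $h=T^2+1$, let $\alpha$ be coordinatewise conjugation on $V_\omega=\F_4^m$. If $h=\pi$, let $\alpha=\omega^2+\nu$, where $\nu$ is conjugate-linear of $\F_4$-rank $\lfloor m/2\rfloor$ and $\nu^2=0$. Put $\beta=\omega\alpha^{-1}$, which equals $\omega\alpha$ and $\omega^2+\omega\nu$ in the two cases. Then $\alpha$ and $\beta^{-1}$ are similar to $C(h)^{\oplus m}$. For each $\lambda\in\F_4$, the kernels of $\alpha-\lambda$ and $\beta-\lambda$ have at most $2^{m+1}$ elements.

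Conjugate the pair $(\alpha,\beta)$ by a uniform element of $\GL_m(4)$. For any $w_1\ne0$ and $w_2$ in $V_\omega$, we then have
\begin{equation}\label{eq:spread}
\Pr[\alpha w_1=w_2]\le2^{1-m}.
\end{equation}
Indeed, if $w_2\in\F_4w_1$ this follows from the kernel bound, and otherwise the probability is at most $1/(4^m-4)$. The same estimate holds for $\beta^{\mathsf T}$.

Replacing $a_0$ and $a_2$ by conjugates, write $y_0=b_0a_0$ and $z=b_2a_2$ with $b_i\sim a_i^{-1}$. Take $a_1=\alpha\oplus a_0$ and $b_1=\beta\oplus b_0$. With $X'=y^{-1}x_{12}$ and $Y=x_{21}y^{-1}$, we have $x=\tilde b\tilde a$, where
\[
\tilde b=\mat{b_1}0{Yb_1}{b_2},\qquad\tilde a=\mat{a_1}{a_1X'}0{a_2}.
\]
The Jordan form of an operator is determined by its actions on the kernel of $h$ and on the quotient by that kernel. So $\tilde a\sim a$ provided that $\ker h(\tilde a)=V_1$.

Write $h=T^2+\tau T+1$. The upper right block of $h(\tilde a)$ is $a_1(a_1X'+X'(a_2+\tau))$. Thus the condition fails only if $a_1X'v=X'(a_2+\tau)v$ for some nonzero $v\in\ker h(a_2)$. As the corner is linked, $X'v$ has a nonzero $V_\omega$-component. By \eqref{eq:spread}, failure has probability at most $2^{m-4}2^{1-m}=1/8$. The same argument for $\tilde b^{\mathsf T}$ shows that $\tilde b\sim a^{-1}$ with probability at least $7/8$. Some choice therefore satisfies both conditions.
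\end{proof}

\begin{lemma}\label{lem:corners}
Let $f,P\in\F_2[T]$ be coprime to $T\pi$, with $\deg f=3$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $\deg P=k+3$ with $k\ge0$, then $C(P)$ has a linked corner $\Omega_1\oplus J_k$, with $\dim V_2=1$.
\item If $A\in\GL_{2k}(2)$ and $\dim\ker(A-I)\ge2$, then $C(f)^{\oplus2k}$ has a linked corner $\Omega_k\oplus A$, with $\dim V_2=2k$.
\item $C(f)^{\oplus4}$ has a linked corner $\Omega_3$, with $\dim V_2=6$, whose Schur complement fixes no nonzero vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P,Q$ be any monic $l\times l$ matrix polynomials over a field $\F$, of degrees $r+1$ and $r$. Let $x$ be multiplication by $T$ on $\F[T]^l/P\F[T]^l$. Let $V_1$ consist of the vectors of degree less than $r$, and put $V_2=Q\F^l\cong\F^l$. Then the corner is multiplication by $T$ on $\F[T]^l/Q\F[T]^l$. The map $x_{12}$ sends $w$ to the class of $-Pw$, and $x_{21}$ extracts the coefficient of $T^{r-1}$.

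For (A), take $Q=\pi(T+1)^k$. The corner is linked because $\pi\nmid P$ and $T(T+1)^k\in V_\omega$.

For (B), let $B$ be a uniform conjugate of $\Omega_k$. For $v\ne0$, the vector $Bv$ is uniform outside $\{0,v\}$. So the expected number of nonzero solutions of $Bv=Av$ is at most $(4^k-4)/(4^k-2)<1$. Fix $B$ with $B-A$ invertible. The module map $T^iw\mapsto(B^iw,A^iw)$ is bijective on vectors of degree at most one, so its kernel is $Q\F[T]^{2k}$ for a monic quadratic $Q$. Take $P=fI$. The $V_\omega$-component of $x_{12}$ is $f(B)$, and $x_{21}$ restricts to $(B-A)^{-1}$ on $V_\omega$. Both are invertible.

For (C), work over $\F_4$ with $P=\operatorname{adj}(T-C(f))$ and $Q=(T-\omega)I_3$, and then restrict scalars. The Smith form of $P$ is $(1,f,f)$, and $P(\omega)$ is invertible. The Schur complement is $\omega^{-1}P(0)=\omega^{-1}C(f)^{-1}$, which has no eigenvalue $1$.
\end{proof}

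\begin{proof}[Proof of Theorem~\ref{thm:binarycover}]
Since $\kappa(a)\ge n$, the statement is vacuous for $\epsilon>1/4$. So it suffices to prove it for $\epsilon\le1/4$, assuming it for $2\epsilon$. Put $\delta=\epsilon/1000$. Implied constants depend only on $\epsilon$.

Proposition~\ref{prop:small} covers $2\le\rank(x-I)\le n/200$. Over $\F_2$, an eigenvalue other than $1$ has multiplicity at most $n/2$. By Lemma~\ref{lem:cancel} we may therefore assume that $d(x)\le n/2+O(1)$.

\medskip\noindent\emph{Removing the small target blocks.}
We shall delete pairs of summands $a',x'$ with $x'\in\D(a')$, without decreasing
\[
\Delta=\left(\tfrac14-\tfrac\epsilon2\right)n^2-\kappa(a).
\]
Here $a$, $x$ and $n$ always denote the current matrices and their size. Initially $\Delta\ge\epsilon n^2/4$. So $n$ stays above $\sqrt\epsilon$ times its initial value, and throughout
\begin{equation}\label{eq:ball}
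\kappa(a)\le\left(\tfrac14-\tfrac\epsilon2\right)n^2,\qquad c_1\le\left(\tfrac12-\tfrac\epsilon2\right)n,
\end{equation}
where $c_i=c_i(a)$. At any stage, Proposition~\ref{prop:large} finishes the proof unless
\begin{equation}\label{eq:fail}
c_1+c_2+d(x)>(1-\delta)n.
\end{equation}
Assume \eqref{eq:fail}. Then $c_1+c_2\ge(\frac12-2\delta)n$ and $c_2\ge\epsilon n/4$. Let $e\ge2$ be least with $c_e-c_{e+1}\ge\sqrt n$. As $\sum c_i=n$, such an $e$ exists and $e\le5/\epsilon$. Moreover $c_e\ge c_2-O(\sqrt n)$, and $a$ has at least $\sqrt n$ invariant factors equal to one polynomial $h$ of degree $e$.

If $c_1-c_2<\sqrt n$, let $a'$ be the first matrix in Lemma~\ref{lem:peel}. Otherwise $a$ has at least $\sqrt n$ invariant factors $T+1$, and we let $a'$ be the second. Its size $k$ is $O(1)$. Deleting $a'$ shortens only the first $e$ columns, and in the second case it shortens the first column by $k/2$. In either case $\kappa(a)$ drops by at least
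\[
k(c_1+c_2)-O(\sqrt n)\ge k\left(\tfrac12-\epsilon\right)n,
\]
so $\Delta$ does not decrease.

If $x$ has enough blocks $J_1$, delete $a'$ together with $I_k$. Failing that, delete $a'$ together with $k/2$ blocks $J_2$ or $k/2$ blocks $C(\pi)$, if possible. This order preserves the bound $d(x)\le n/2+O(1)$. When the process stops, we may assume that \eqref{eq:ball} and \eqref{eq:fail} hold, and that $x$ has only $O(1)$ primary blocks of size at most two. In particular $d(x)\le n/3+O(1)$.

\medskip\noindent\emph{The shape of the source.}
Put
\[
c=n-c_1-c_2,\qquad t=c_1-c_2,\qquad u=\frac n3-c,\qquad\rho=\frac n6-2u.
\]
By \eqref{eq:ball}, $c\ge(1-1/\sqrt2)n>0.29n$. By \eqref{eq:fail}, $c<d(x)+\delta n$. Hence $-2\delta n\le u\le0.044n$ and $0.078n\le\rho\le c/2+3\delta n$. Also
\begin{equation}\label{eq:rest}
\frac{t^2}2+\sum_{i\ge3}c_i^2=\kappa(a)-\frac12\Bigl(\frac{2n}3+u\Bigr)^2\le\rho^2-\frac\epsilon2n^2\le\Bigl(\frac14-2\epsilon\Bigr)c^2,
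\end{equation}
where the last step uses $c^2\le n^2/8$. The Cauchy--Schwarz inequality now gives $t\le1.5\rho$ and $t/2+c_3+c_4\le1.6\rho$. Since $c-3u=2\rho$ and $c_2-3u=2\rho+3u/2-t/2$, we obtain
\begin{equation}\label{eq:room}
c-3u-t\ge0.03n,\qquad c_2-3u-c_3-c_4\ge0.03n.
\end{equation}
In particular $c_2>c_3$, so $a$ has a quadratic invariant factor $h\in\{T^2+1,\pi\}$. In the notation of Lemma~\ref{lem:glue}, $a_1\sim C(h)^{\oplus c_2}\oplus I_t$, and $a_2$ has size $c$ and columns $c_3,c_4,\dots$. Thus $\dim\ker h(a_2)\le c_3+c_4$. By \eqref{eq:rest} and the statement for $2\epsilon$, the set $\D(a_2)$ contains all non-transvections.

\medskip\noindent\emph{A linked corner of the target.}
Consider the $d(x)>c-\delta n$ primary blocks of $x$ belonging to a largest eigenspace. At most $n-3d(x)+O(1)\le0.14n$ of them have size greater than three. All but $O(1)$ of the others equal $C(f)$, where $f$ is $(T+1)^3$ or an irreducible cubic. In particular, the polynomials of all these blocks are coprime to $\pi$.

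Discard from this collection the blocks of size at most two, and one block of each size greater than three that occurs an odd number of times. This discards $O(\sqrt n)$ blocks. Put $j=\lceil\delta n\rceil$, and discard copies of $C(f)$ until exactly $c-2j$ blocks remain. Write $x$ as the direct sum of these remaining blocks and a matrix $x_1$ of size $p$. Let $v$ be the total amount by which their sizes exceed three. Then $v$ is even, and
\[
p+v=n-3(c-2j)=3u+6j.
\]
Hence $p\equiv n-c\equiv t\pmod2$. At least $c-2j-v$ of the remaining blocks equal $C(f)$, and by \eqref{eq:room} this number exceeds $4j+p+t+2$.

Now apply Lemma~\ref{lem:corners}. Use (C) on $j$ groups of four copies of $C(f)$. Use (B) on $p+t+2$ further copies, with $A=x_1^{-1}\oplus I_{t+2}$. Use (A) on each of the other remaining blocks, and put all of $x_1$ in $V_1$. Then $\dim V_2=(c-2j)+2j=c$. The blocks $J_k$ produced by (A) come in equal pairs, so $x$ has a linked corner
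\[
\Omega_m\oplus y_0,\qquad y_0\sim I_t\oplus w\oplus w^{-1},
\]
where $w$ has size $p+1+v/2$. Comparing dimensions and using \eqref{eq:room},
\[
m=c_2-(p+1+v/2)\ge c_2-3u-6j-1\ge c_3+c_4+4.
\]
By Lemma~\ref{lem:ww}, $y_0\in\D(I_t\oplus C(h)^{\oplus(c_2-m)})$. Because of the pieces (C), the Schur complement is not a transvection, so it lies in $\D(a_2)$. Lemma~\ref{lem:glue} gives $x\in\D(a)$.
\end{proof}

\section{Transvections and the sharpness of the bounds}\label{sec:obstructions}

Uhlig showed that $\D(a)$ misses the transvections when the characteristic polynomial of $a$ is irreducible (see \cite[Section~1]{She}). The exact criterion involves the minimal polynomial.

\begin{proposition}\label{prop:transvection}
Suppose that the minimal polynomial of $a\in\GL_n(q)$ has degree at least three. Then $\D(a)$ contains the transvections if and only if this polynomial is reducible.
\end{proposition}

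\begin{proof}
The transvections form one class, and they lie in $\D(a)$ exactly when some $b\sim a$ has $\rank(b-a)=1$. If $a$ is a direct sum of two matrices with coprime characteristic polynomials, add an off-diagonal block of rank one. If the minimal polynomial is $p^r$, with $p$ irreducible and $r\ge2$, then $a$ has a summand $C(p^r)$. For $r\ge2$ and $r\deg p\ge3$, the set $\D(C(p^r))$ contains a transvection by \cite[Lemmas~4.3 and~4.5]{She}.

Now let the minimal polynomial $p$ be irreducible of degree $e$, and suppose that $b=a+v\phi\sim a$ with $v,\phi\ne0$. Equality of the characteristic polynomials gives $\phi(T-a)^{-1}v=0$, so $\phi a^iv=0$ for all $i$. Expanding,
\[
0=p(b)=\sum_{i<e}a^iv\,\phi\,p_i(a)
\]
for polynomials $p_i$ with $p_{e-1}=1$. The vectors $a^iv$ with $i<e$ are independent, so $\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
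By \eqref{eq:size} and Theorem~\ref{thm:binarycover}, $SS^{-1}$ contains all non-transvections. Since $\kappa(a)<n^2/2$, the matrix $a$ has at least three columns. So its minimal polynomial has degree at least three, and Proposition~\ref{prop:transvection} applies.

For optimality, take $a=I_k\oplus C(p)$, with $k=\lfloor n/2\rfloor+1$ and $p$ irreducible. Then $\kappa(a)=n^2/4+O(n)$, so the class has size $|G|^{3/4-O(1/n)}$. Any two conjugates of $a$ have a common nonzero fixed vector.
\end{proof}

The same source, with $b=a^{-1}$ and an irreducible target, shows that the conclusion of Theorem~\ref{thm:three} can fail when the supports sum to at least $2n-3$. We finish with the limits of Theorem~\ref{thm:allq}.

\begin{proposition}
Let $q\ge3$ and $G=\GL_n(q)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a$ is unipotent, $x\in\D(a)$ and $\lambda\ne1$, then $\rank(x-\lambda I)\ge d(a)$.
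\item If $10(q-1)$ divides $n$, there are a class $S$ of size $|G|^{4/5-O(1/n)}$ and an element $x\in\SL_n(q)$ with no eigenvalue in $\F_q$ such that $x\notin SS^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $x=b_1b_2^{-1}$ with $b_i\sim a$. On $\ker(b_2-I)$, the map $b_1-\lambda b_2$ agrees with the invertible map $b_1-\lambda I$. So its rank is at least $d(a)$.

(ii) Let $f$ be a monic irreducible quadratic with $f(0)\ne1$, and put $x=C(f)^{\oplus n/2}$. Let $S$ be the unipotent class with columns $2n/5+1,\ n/5,\ 1,\dots,1$, so that $\kappa=n^2/5+O(n)$. Suppose that $x=b_1b_2^{-1}$ with $b_i\in S$. The spaces $\ker(b_1-I)^2$ and $\ker(b_2-I)$ have total dimension $n+2$, so they share a vector $v\ne0$. Then $xv=b_1v$. The plane $\langle v,xv\rangle$ is invariant under $x$ and $b_1$, and hence under $b_2$. On this plane $b_1$ and $b_2$ have determinant $1$, whereas $x$ has determinant $f(0)\ne1$. This is a contradiction.
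\end{proof}

\end{document}
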